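\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\title[Lefschetz standard conjecture: a short proof]{A short proof of the Lefschetz standard conjecture for some Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ancona, Cavicchi, Laterveer and Sacc\`a proved the Lefschetz standard conjecture for certain Lagrangian fibered hyper-K\"ahler varieties, among them the Laza--Sacc\`a--Voisin (LSV) tenfolds. We give a direct proof of their theorem. We construct an explicit cycle from the parallelograms in the fibers, and we identify it by taking two commutators with the symplectic form. The argument does not use the decomposition theorem, Ng\^o's support theorem or motives, and it does not require the fibration to be an Ng\^o fibration.
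\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For complex varieties, Grothendieck's standard conjectures all follow from the one of Lefschetz type. Given a smooth projective variety $X$ with an ample class $h$, this conjecture asks for algebraic cycles inverting the hard Lefschetz isomorphisms. Equivalently, the dual Lefschetz operator $\Lambda_h$ of Hodge theory should be induced by an algebraic cycle on $X\times X$. Its validity does not depend on $h$ \cite{Kle}.

Voisin \cite{Voi20} studied the conjecture in degree two for hyper-K\"ahler varieties with a Lagrangian fibration $f\colon X\to B$. Under assumptions on the singular fibers, Ancona, Cavicchi, Laterveer and Sacc\`a \cite{ACLS} extended her result to all degrees. They first prove a relative form of the conjecture, by means of the decomposition theorem and Ng\^o's support theorem \cite{Ngo}. They then pass to the absolute form through relative motives, de Cataldo's good decompositions and the theorem of Shen and Yin \cite{SY}.

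In this note we replace all these tools by three observations. Let $\sigma$ be the symplectic form and let $\beta$ be the pullback of an ample class on $B$.
\begin{enumerate}
\item Up to a scalar, $\Lambda_h$ is the only operator $\Gamma$ of type $(-1,-1)$ for which $[\sigma,[\bar\sigma,\Gamma]]$ is the cup product with $h$. This equation is linear in $h$, and it makes sense for any divisor class.
\item The quadruples of points of a fiber with $x_1-x_2=x_3-x_4$ give two algebraic operators $T$ and $u$ such that
\[[\sigma,[\bar\sigma,T]]=\beta u,\qquad [\sigma,u]=[\bar\sigma,u]=0.\]
\item If the fibers are irreducible, then $u$ is invertible. So $Tu^{-1}$ is an algebraic solution of the equation for $\beta$.
\end{enumerate}
In Picard rank two it remains to solve the equation for one more divisor class. Here, like \cite{ACLS}, we follow Voisin. We obtain the following statement.

\begin{theorem}\label{thm intro}
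Let $X$ be a Lagrangian fibered hyper-K\"ahler variety of Picard rank $2$ which satisfies the SYZ conjecture. Suppose that all Lagrangian fibrations on birational hyper-K\"ahler models of $X$ have irreducible fibers. Then $X$ satisfies the Lefschetz standard conjecture.
\end{theorem}

This is the main theorem of \cite{ACLS} (Theorems 1.3 and 3.1 there), without the assumption that the fibrations are Ng\^o fibrations. As a result, its main application no longer requires the construction and polarization of a group scheme.

\begin{theorem}[{\cite[Theorem 1.2]{ACLS}}]\label{thm LSV}
The standard conjectures hold for the LSV tenfolds of a smooth cubic fourfold and for their twisted versions.
\end{theorem}

We comment on the origin of the three steps. Step (1) combines Fujiki's symplectic hard Lefschetz theorem \cite{Fuj} with one relation in Verbitsky's Lie algebra \cite{Ver90}; we reprove both. On a smooth fiber, the operator $T$ of step (2) is a multiple of the Pontryagin product with a curve class, which is the classical formula for $\Lambda$ on an abelian variety \cite{Kle,Kun}. Fiberwise translations are already used in \cite{Voi20}, and our variety of parallelograms is a variant of Voisin's triangle variety \cite[\S 2.5]{VoiT}. The new point is the identity in (2). It holds on the whole of $H^*(X)$, whatever the singular fibers are, so that no filtration has to be split. Step (3) rests on a comparison between cohomological amplitude and codimension, an idea due to Ng\^o \cite[\S 7]{Ngo}. We carry it out directly, with Hamiltonian vector fields on a single fiber. Contractions with these fields are also central in Schnell's work \cite{Sch}.

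We close by mentioning some recent results, none of which is used below. De Cataldo, Kim and Schnell \cite{dCKS} integrate the Hamiltonian fields to a family of groups and prove a support theorem for all Lagrangian fibrations over a smooth base. Inserted in the proof of \cite{ACLS}, their theorem gives another way to drop the Ng\^o assumption for such bases. Hartlieb and Shah \cite{HS} prove the Lefschetz standard conjecture for all varieties of OG10-type, using hyperholomorphic bundles. This covers Theorem \ref{thm LSV}, whereas Theorem \ref{thm intro} does not refer to a deformation type. Finally, proofs of the SYZ conjecture for nef classes have appeared in \cite{EM,OAI}.

\subsection*{Organization of the paper}
Sections \ref{S:conventions} and \ref{S:main} fix the conventions and state the main result. Steps (1), (2) and (3) occupy Sections \ref{S:linear}, \ref{S:parallelograms} and \ref{S:invertible} respectively. The proof is completed in Section \ref{S:voisin}, and Section \ref{S:LSV} treats the LSV tenfolds.

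\section{Conventions}\label{S:conventions}

\begin{enumerate}
\item \textbf{Cohomology.} Varieties are complex. Cohomology has complex coefficients and its usual grading. A class and the operator of cup product with it are denoted by the same letter.

\item \textbf{Algebraic operators.} An operator on cohomology is \emph{algebraic} if it is induced by a $\bC$-linear combination of algebraic cycles. If such an operator is defined over $\bQ$, it is induced by a $\bQ$-linear combination. The inverse of a bijective algebraic endomorphism is algebraic, by Cayley--Hamilton.

\item \textbf{HK varieties.} The letter $X$ denotes a projective hyper-K\"ahler (HK) variety of dimension $2n$, with Beauville--Bogomolov form $q$. The symplectic form is scaled so that $q(\sigma,\bar\sigma)=1$. By \cite{Ver96,Bog},
\begin{equation}\label{verbitsky}
\alpha^{n+1}=0\quad\text{for all }\alpha\in H^2(X)\text{ with }q(\alpha)=0.
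\end{equation}
Birational HK varieties have their groups $H^2$ identified in the usual way.

\item \textbf{Fibrations.} A \emph{Lagrangian fibration} is a surjection $f\colon X\to B$ with connected fibers onto a normal projective variety with $0<\dim B<2n$. By Matsushita \cite{Mat99,Mat00}, all fibers have pure dimension $n$, and the smooth ones are Lagrangian abelian varieties. We write $X_V=f^{-1}(V)$ for $V\subset B$. A \emph{Lagrangian class} of $f$ is the pullback of a rational ample class on $B$. Irreducible fibers are not assumed to be reduced.
\end{enumerate}

\section{Statement of the main result}\label{S:main}

We prove a statement which covers both criteria of \cite{ACLS} at once.

\begin{theorem}\label{main}
Let $X$ be a Lagrangian fibered HK variety of Picard rank $2$. Suppose that each potentially Lagrangian class on $X$ is a Lagrangian class of a fibration with irreducible fibers on some birational HK model of $X$. Then $X$ satisfies the Lefschetz standard conjecture.
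\end{theorem}

The terminology is that of \cite{ACLS}.

\begin{definition}
The \emph{birational K\"ahler cone} of $X$ is the union of the K\"ahler cones of its birational HK models. A nonzero class $l\in\NS(X)_\bQ$ is \emph{potentially Lagrangian} if it lies in the closure of this cone and $q(l)=0$. The \emph{SYZ conjecture} for $X$ asserts that each such class is a Lagrangian class of a fibration on some birational HK model.
\end{definition}

Theorem \ref{thm intro} is clearly a special case of Theorem \ref{main}. So is \cite[Theorem 1.1]{ACLS}, where one fibration with irreducible fibers is given and its class spans the only potentially Lagrangian ray.

\section{A linear form of the Lefschetz standard conjecture}\label{S:linear}

In this section we turn the conjecture into a linear problem on $\NS(X)_\bQ$. No fibration is needed.

\begin{definition}
For an endomorphism $\Gamma$ of $H^*(X)$, put $D(\Gamma)=[\sigma,[\bar\sigma,\Gamma]]$. Let $N(X)\subset\NS(X)_\bQ$ be the vector subspace of classes $\alpha$ such that $D(\Gamma)=\alpha$ for some algebraic operator $\Gamma$ of degree $-2$.
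\end{definition}

\begin{proposition}\label{criterion}
The Lefschetz standard conjecture holds for $X$ if and only if $N(X)=\NS(X)_\bQ$.
\end{proposition}

\begin{proof}
We first show that $D$ is injective on operators of type $(-1,-1)$. Seen as correspondences, these form the space $H^{2n-1,2n-1}(X\times X)$, and $D$ is the multiplication by $\Sigma\bar\Sigma$, where $\Sigma=\pr_1^*\sigma-\pr_2^*\sigma$. Since $\Sigma$ is a symplectic form on a variety of dimension $4n$, the map $\Sigma\wedge\colon\Omega^{2n-1}\to\Omega^{2n+1}$ is an isomorphism of vector bundles. Hence $\Sigma\colon H^{2n-1,j}\to H^{2n+1,j}$ is bijective for all $j$, and so is its conjugate $\bar\Sigma\colon H^{j,2n-1}\to H^{j,2n+1}$. The injectivity follows.

Next we compute $D(\Lambda_h)$ for an ample class $h$. Let $\omega$ be the Ricci-flat K\"ahler form in this class. Its holonomy is $\mathrm{Sp}(n)$ and $\sigma$ is parallel \cite{Bea}. So there are a constant $\lambda>0$ and, at each point, a basis $\theta_1,\dots,\theta_{2n}$ of the $(1,0)$-forms such that
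\[\omega=i\sum_{j=1}^{2n}\theta_j\wedge\bar\theta_j,\qquad
\sigma=\lambda\sum_{j=1}^{n}\theta_{2j-1}\wedge\theta_{2j},\qquad
\Lambda=i\sum_{j=1}^{2n}\iota_j\bar\iota_j,\]
where $\iota_j,\bar\iota_j$ are the contractions with the dual basis. We have $[\sigma,\iota_j]=-(\iota_j\sigma)$ and $[\sigma,\bar\iota_j]=0$, together with the conjugate relations. Therefore, as operators on forms,
\[[\sigma,[\bar\sigma,\Lambda]]=i\sum_j(\iota_j\sigma)\wedge\overline{(\iota_j\sigma)}=\lambda^2\omega.\]
The operators $\sigma,\bar\sigma,\omega,\Lambda$ are parallel, so they preserve harmonic forms. Thus $D(\Lambda_h)=\lambda^2h$ on $H^*(X)$.

Both $\Lambda_h$ and the algebraic operators of degree $-2$ have type $(-1,-1)$. By the injectivity of $D$, the operator $\Lambda_h$ is therefore algebraic if and only if $h\in N(X)$. We conclude because the ample classes span $\NS(X)_\bQ$.
\end{proof}

\section{Parallelograms in the fibers}\label{S:parallelograms}

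From now on we fix a Lagrangian fibration $f\colon X\to B$ with a Lagrangian class $\beta$, so that $q(\beta)=0$. The aim of this section is to solve the equation $D(\Gamma)=\beta$ up to a factor $u$.

Choose a rational ample class $h$ with $q(h,\beta)=1$ and put $\eta=h-\frac12q(h)\beta$. Then $q(\eta)=0$, $q(\eta,\beta)=1$, and $\eta$ is ample on the fibers. For all $s,t\in\bC$ the class $\eta+s\sigma+t\bar\sigma-st\beta$ is isotropic, so its $(n+1)$-st power vanishes by \eqref{verbitsky}. The coefficients of $s$, $t$ and $st$ in this power give
\begin{equation}\label{relations}
\sigma\eta^n=\bar\sigma\eta^n=0,\qquad n\,\sigma\bar\sigma\eta^{n-1}=\beta\eta^n.
\end{equation}

Let $B^\circ\subset B$ be a smooth dense Zariski open set over which $f$ is smooth. Then $X_{B^\circ}$ is a torsor under the abelian scheme of fiberwise translations, and we can form the smooth variety
\[W^\circ=\{(x_1,x_2,x_3,x_4)\in X_b^4\ :\ b\in B^\circ,\ x_1-x_2=x_3-x_4\}.\]
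Let $W$ be a projective resolution of its closure in $X^4$ which is an isomorphism over $W^\circ$. Let $p_1,\dots,p_4\colon W\to X$ be the projections. The four maps $f\circ p_j$ are equal, and $\dim W=4n$.

\begin{lemma}[{cf.\ \cite[Proposition 2.8]{VoiT}}]\label{lagrangian}
We have $p_1^*\sigma-p_2^*\sigma=p_3^*\sigma-p_4^*\sigma$.
\end{lemma}

\begin{proof}
This equality of holomorphic forms can be checked over a small ball $U\subset B^\circ$, with coordinates $t_1,\dots,t_n$. Flowing a Lagrangian section along the Hamiltonian fields of the $t_j$ gives the Liouville--Arnold covering $\bC^n\times U\to X_U$. It is the universal covering on each fiber, and it pulls $\sigma$ back to $\sum dz_j\wedge dt_j$. The part of $W$ over $U$ is covered by the manifold $\{(z^1,z^2,z^3,z^4,t): z^1-z^2=z^3-z^4\}$, on which the equality is evident.
\end{proof}

For a class $a\in H^*(X)$ of even degree, define an endomorphism of $H^*(X)$ by
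\begin{equation}\label{def T}
T_a(x)=p_{1*}\bigl(p_2^*x\cdot p_3^*a\cdot p_4^*\eta^n\bigr).
\end{equation}
It has degree $\deg a-2n$, and it is algebraic if $a$ is. In particular
\[T=n\,T_{\eta^{n-1}}\qquad\text{and}\qquad u=T_{\eta^n}\]
are algebraic, of degrees $-2$ and $0$.

\begin{proposition}\label{identity}
The operator $u$ commutes with $\sigma$ and $\bar\sigma$, and $D(T)=\beta u$. In particular, if $u$ is bijective then $\beta\in N(X)$.
\end{proposition}

\begin{proof}
By the projection formula, $[\sigma,T_a]$ is obtained by inserting the factor $p_1^*\sigma-p_2^*\sigma$ in \eqref{def T}. This factor equals $p_3^*\sigma-p_4^*\sigma$ by Lemma \ref{lagrangian}, and $p_4^*\sigma$ contributes nothing because $\sigma\eta^n=0$. The same applies to $\bar\sigma$. Using also $p_1^*\beta=p_3^*\beta$, we find
\[[\sigma,T_a]=T_{\sigma a},\qquad[\bar\sigma,T_a]=T_{\bar\sigma a},\qquad\beta\,T_a=T_{\beta a}.\]
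Now \eqref{relations} gives $[\sigma,u]=[\bar\sigma,u]=0$ and
\[D(T)=T_{n\sigma\bar\sigma\eta^{n-1}}=T_{\beta\eta^n}=\beta u.\]
If $u$ is bijective, then $Tu^{-1}$ is algebraic of degree $-2$ and $D(Tu^{-1})=D(T)u^{-1}=\beta$.
\end{proof}

\section{Irreducible fibers and invertibility}\label{S:invertible}

We now show that $u$ is bijective when the fibers are irreducible. The reason is the following lemma, which says that such a fiber carries no cohomology of its own. Fix a projective embedding of $B$.

\begin{lemma}\label{no support}
Let $0\le k<n$, let $S\subset B$ be cut out by $k$ general linear forms $\ell_1,\dots,\ell_k$, and put $Y=X_S$. Let $F$ be an irreducible fiber over a point $b\in S$, taken with its reduced structure. If a class in $H^*(Y)$ restricts to zero on $Y\setminus F$, then it restricts to zero on $F$.
\end{lemma}

\begin{proof}
By Bertini, $Y$ is a transversal complete intersection in $X$. So it is smooth, and $F$ has codimension $c=n-k>0$ in it. Choose a linear form $\ell_0$ with $\ell_0(b)\neq0$. Let $v_1,\dots,v_k$ be the Hamiltonian vector fields of the functions $f^*(\ell_j/\ell_0)$, defined on the open set of $X$ where $\ell_0\ne0$. By transversality they are linearly independent at each point of $F$. They are tangent to the smooth fibers, as these are Lagrangian. By continuity they kill all functions pulled back from $B$, so their flows preserve every fiber. In particular they are tangent to $Y$ and define elements of the Lie algebra of $\Aut^0(F)$. They therefore lift to an $\Aut^0(F)$-equivariant projective resolution $\tF\to F$, which exists by \cite[3.9.1 and 3.36]{Kol}.

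Let $\nu\colon\tF\to Y$ be the induced map. By \cite[8.2.7 and 8.2.8]{Del},
\[\ker\bigl(H^*(Y)\to H^*(Y\setminus F)\bigr)=\im\nu_*,\qquad
\ker\bigl(H^*(Y)\to H^*(F)\bigr)=\ker\nu^*.\]
So we must show that the graded subspace $I=\im(\nu^*\nu_*)$ of $H^*(\tF)$ is zero. Let $\omega$ be the pullback to $\tF$ of a K\"ahler form on $Y$. By the projection formula, $I$ is stable under multiplication by $\omega$.

\smallskip
\emph{Step 1: $I$ lies in degrees $\geq 2c$ and $<2n$.}
The lower bound holds because $\nu_*$ has degree $2c$. Let $F'\ne F$ be the fiber over a point of $S$ close to $b$. It lies in a neighborhood of $F$ in $Y$ which deformation retracts onto $F$. As $F$ is irreducible, the nonzero class $[F']\in H_{2n}(Y)$ is a multiple of $[F]$. A class $\nu_*y$ of degree $2n$ vanishes on $F'\subset Y\setminus F$, so its integral over $F$ is zero. Since $\tF$ is connected of dimension $n$, this means that $\nu^*\nu_*y=0$.

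\smallskip
\emph{Step 2: $I$ is stable under contractions.}
Let $v$ be a $\bC$-linear combination of the $v_j$. Contraction with $v$ anticommutes with $\bar\partial$. So it induces an odd derivation $\iota_v$, of type $(-1,0)$, of the ring $H^*(\tF)=\bigoplus H^{p,q}(\tF)$. The map $\nu^*\nu_*$ can be computed in Dolbeault cohomology, and there $Y$ may be replaced by its open subset $\{\ell_0\ne0\}$, on which $v$ is defined. The pullback of forms by $\nu$ commutes with contraction, and dually so does the pushforward of currents. Hence $\iota_v$ preserves $I$. Since $I$ is stable under complex conjugation, it is also preserved by the derivation $\bar\iota_v\colon x\mapsto\overline{\iota_v\bar x}$.

\smallskip
\emph{Step 3: if $v\neq0$, the constant $\bar\iota_v\iota_v\omega\in H^0(\tF)$ is nonzero.}
This is a form of a classical fact on vector fields without zeros, cf.\ \cite{CL}. By Hodge theory, the $\bar\partial$-closed $(0,1)$-form $\omega(v,\cdot)$ equals $\bar\alpha+\bar\partial g$, with $\alpha$ a holomorphic $1$-form and $g$ a smooth function on $\tF$. Our constant is $\overline{\alpha(v)}$. Suppose that it vanishes, and let $\gamma\colon\bC\to\tF$ be an integral curve of $v$, with parameter $s$. Then $\gamma^*\alpha=0$, so
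\[\gamma^*\omega=ds\wedge\bar\partial(g\circ\gamma)=-d\bigl((g\circ\gamma)\,ds\bigr).\]
As $g$ is bounded, Stokes' formula gives $\int_{|s|\le R}\gamma^*\omega=O(R)$. But the length of $v$ has a positive lower bound on the compact set $F$, so this integral is at least a positive constant times $R^2$. This is absurd.

\smallskip
\emph{Step 4: conclusion.}
By Step 3 the sesquilinear form $(v,w)\mapsto\bar\iota_w\iota_v\omega$ is nondegenerate. Suppose that $I\neq0$, and let $x\in I$ be a nonzero homogeneous class of lowest degree. By Step 2 it is killed by all the $\iota_v$ and $\bar\iota_v$. The classes $\iota_{v_j}\omega$ have type $(0,1)$, so they are killed by all the $\iota_v$. The Leibniz rule now gives
\[\bar\iota_{v_1}\cdots\bar\iota_{v_k}\,\iota_{v_1}\cdots\iota_{v_k}(\omega^kx)
=\pm\,k!\,\det\bigl(\bar\iota_{v_i}\iota_{v_j}\omega\bigr)\,x\ne0.\]
Thus $\omega^kx$ is a nonzero element of $I$ of degree at least $2k+2c=2n$, which contradicts Step 1.
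\end{proof}

\begin{proposition}\label{invertible}
If all fibers of $f$ are irreducible, then $u$ is bijective, and hence $\beta\in N(X)$.
\end{proposition}

\begin{proof}
Represent $\eta$ by a closed form. Since $f\circ p_1=f\circ p_2$, formula \eqref{def T} with $a=\eta^n$ sends forms on $X_U$ to currents on $X_U$ for every open $U\subset B$, compatibly with $d$ and with restriction. So $u$ comes from an endomorphism of $Rf_*\bC$ in the derived category of sheaves on $B$. By proper base change, $u$ then acts on $H^*(X_V)$ for every locally closed $V\subset B$, compatibly with restriction. This action is bijective as soon as it is bijective on the stalks $H^*(X_b)$ for all $b\in V$.

Over $B^\circ$ the map $p_1$ is a proper submersion, and $p_{1*}$ is integration along its fibers. So for $b\in B^\circ$ the action on $H^*(X_b)$ is given by \eqref{def T} on the fiber $W_b\cong X_b^3$. The class $\eta^n|_{X_b}$ is $e$ times the class of a point, with $e>0$. Setting $x_3$ and $x_4$ equal to this point forces $x_1=x_2$. Hence $u$ acts on $H^*(X_b)$ as multiplication by $e^2$.

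Let $Z$ be the set of $b\in B$ such that $u$ is not injective on the finite-dimensional space $H^*(X_b)$. It suffices to show that $Z$ is empty. The kernel of $u$ on $\bigoplus_iR^if_*\bC$ is a constructible sheaf, so $Z$ is a constructible set, and we have just seen that it misses $B^\circ$. Suppose that $Z$ is nonempty, of dimension $k<n$. A general linear section $S\subset B$ of codimension $k$ meets $Z$ in a finite nonempty set. Take a point $b$ in this set, put $F=X_b$ and $Y=X_S$, and choose $0\neq x\in H^*(F)$ with $u(x)=0$.

If $U$ is a small enough open neighborhood of $b$ in $S$, then $U\cap Z=\{b\}$ and $x$ extends to a class $\tilde x\in H^*(X_U)$ with $u(\tilde x)=0$. Since $u$ is bijective on $H^*(X_{U\setminus\{b\}})$, the class $\tilde x$ vanishes on $X_U\setminus F$. By Mayer--Vietoris for $Y=X_U\cup(Y\setminus F)$, it extends to a class on $Y$ which vanishes on $Y\setminus F$. Lemma \ref{no support} gives $x=0$, a contradiction. So $u$ is bijective, and Proposition \ref{identity} applies.
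\end{proof}

\section{A second divisor class and the end of the proof}\label{S:voisin}

It remains to find a class in $N(X)$ which is independent of $\beta$. We use Voisin's trick \cite[\S 1.1]{Voi20}, as is done in \cite[\S 8]{ACLS}. Recall that a \emph{prime exceptional divisor} is a prime divisor $E$ with $q(E)<0$. We need two standard results, due to Boucksom, Huybrechts, Markman and Verbitsky.
\begin{enumerate}
\item[(a)] If $X$ has no prime exceptional divisor, then its birational K\"ahler cone is dense in its positive cone \cite[Theorem 1.5]{Mar11}.
\item[(b)] Let $g\colon H^2(X')\to H^2(X)$ be either the identification given by a birational map of HK varieties, or, with $X'=X$, the reflection in a prime exceptional divisor. Then $g$ extends to a parallel transport operator $\phi\colon H^*(X')\to H^*(X)$ induced by an algebraic cycle. For birational maps this is \cite[Theorem 3.1]{Mar11}. The reflections are monodromy operators preserving the Hodge structure \cite[Corollary 3.6]{Mar13}, so \cite[Theorems 2.2(2) and 3.2]{Mar11} apply to them.
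\end{enumerate}

\begin{lemma}\label{transport}
For $g$ as in {\rm(b)}, we have $g(N(X'))\subset N(X)$.
\end{lemma}

\begin{proof}
Being a parallel transport operator, $\phi$ is an isomorphism of graded rings which preserves the Poincar\'e pairing. So $\phi^{-1}$ is induced by the transposed cycle. Moreover $\phi$ sends the symplectic form of $X'$ and its conjugate to nonzero multiples of $\sigma$ and $\bar\sigma$. Hence, if $D(\Gamma)=\alpha$ on $X'$, then $D(\phi\Gamma\phi^{-1})$ equals $g(\alpha)$ up to a nonzero scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the hypothesis, Proposition \ref{invertible} and Lemma \ref{transport}, the space $N(X)$ contains all potentially Lagrangian classes. In particular it contains $\beta$.

Suppose first that $X$ has no prime exceptional divisor. The isotropic class $\eta$ lies in the closure of the positive cone, since $q(\eta,h)=\frac12q(h)>0$. By (a) it is potentially Lagrangian. So $N(X)$ contains the independent classes $\beta$ and $\eta$.

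Suppose now that $X$ has a prime exceptional divisor $E$. As the Picard rank is $2$, the orthogonal of $\beta$ in $\NS(X)_\bQ$ is the isotropic line $\bQ\beta$, which does not contain $E$. By Lemma \ref{transport}, $N(X)$ contains the reflected class
\[\beta-\frac{2q(\beta,E)}{q(E)}\,E,\qquad\text{where } q(\beta,E)\neq0.\]
So it contains the independent classes $\beta$ and $E$.

In both cases $N(X)=\NS(X)_\bQ$, and Proposition \ref{criterion} concludes the proof.
\end{proof}

\begin{remark}\label{second case}
In the second case the hypothesis on potentially Lagrangian classes was used only to get $\beta\in N(X)$. Thus, in Picard rank $2$, one fibration with irreducible fibers and one prime exceptional divisor suffice for the conjecture to hold.
\end{remark}

\section{The case of LSV tenfolds}\label{S:LSV}

Let $M$ be a smooth cubic fourfold. The intermediate Jacobians of its smooth hyperplane sections form a family over an open subset of $(\mathbb P^5)^\vee$. An \emph{LSV tenfold} is a HK compactification $X$ of this family, with a Lagrangian fibration over $(\mathbb P^5)^\vee$ extending it \cite{LSV,Sac}. The \emph{twisted version} $X^t$ compactifies the torsor of one-cycles of degree one \cite{Voi18,Sac}. We use the same geometric facts about these varieties as \cite[\S 9.3]{ACLS}.

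\begin{proof}[Proof of Theorem \ref{thm LSV}]
Suppose first that $M$ is very general. Then $X$ and $X^t$ have Picard rank $2$, and their fibers are irreducible compactified Prym varieties; see \cite[\S\S 4--5]{LSV} and \cite{Voi18,Sac}. Both contain a prime exceptional divisor. For $X$ this is the relative theta divisor \cite[\S 3]{Sac}, while $X^t$ is birational to a divisorial symplectic resolution \cite[Theorem 1.3]{LPZ}. So Remark \ref{second case} applies.

For arbitrary $M$, the construction of \cite{Sac} exhibits $X$ and $X^t$, up to birational equivalence, as specializations of the varieties above. The Lefschetz standard conjecture is stable under specialization, because algebraic cycles specialize. It is a birational invariant of HK varieties by Proposition \ref{criterion} and Lemma \ref{transport}. It therefore holds for $X$ and $X^t$, and the other standard conjectures follow \cite{Kle}.
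\end{proof}

\end{document}
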